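\documentclass[prl,twocolumn,aps,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\begin{document}

\title{Momentum-Space Foam, Minimal Vacuum Energy and the Seesaw Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the least zero-point energy of any set of oscillators that reproduces a cut-off free field for point detectors at rest in a large ball, during one light-crossing time.
The minimum is attained by an explicit random foam in momentum space, which obeys the cosmological constant seesaw formula with a calculable coefficient.
With a Planck cut-off and a Hubble-sized ball, the foam suppresses the vacuum diagram by more than 120 orders of magnitude while preserving the propagator and the vacuum polarization of localized sources.
\end{abstract}

\maketitle

The zero-point energy of a quantum field cut off at the Planck scale exceeds the observed dark energy density by some 120 orders of magnitude \cite{weinberg,sn}.
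The modes responsible cannot simply be discarded, since the same modes propagate particles and make couplings run.
Any proposal to thin them out must explain why the vacuum diagram is suppressed while diagrams with external legs are not.

Chang, Minic and Takeuchi \cite{cmt} suggested that energy-momentum space is foamy, and that its modes `jam' and cease to count as independent degrees of freedom.
They arrived at the seesaw formula
\begin{equation}
\epsilon \;\sim\; \frac{\delta\mu^2}{\mu}\;,
\label{seesaw0}
\end{equation}
where $\epsilon^4$ is the vacuum energy density, $\mu$ is the Planck scale, and $\delta\mu$ is the fluctuation scale of the foam.
Their argument is heuristic in three places.
The scaling law of the fluctuations is borrowed from space-time foam, the value $\delta\mu\sim 1~\mathrm{TeV}$ is an input, and the lifting of the jamming by external momenta is postulated.

Related proposals tie the vacuum energy to the horizon radius $L$ through $\epsilon^4\sim\mu^2/L^2$.
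This scaling has been obtained from the black hole bound of Cohen, Kaplan and Nelson (CKN) \cite{ckn}, by retaining only $s$-waves \cite{gx}, and by equating a number of phase-space cells with the horizon entropy \cite{fklm}.
The last approach leaves a momentum space of meV size, and has been extended to a seesaw for the Higgs mass \cite{bhm}.
The depleted density of states of \cite{bd,blinov} gives the same scaling, but no implementation of the depletion is proposed there.
An explicit Weyl field with overlapping modes was built in \cite{overlap}.
It lowers the vacuum energy by about $10^{-30}$, and its plane waves acquire a finite lifetime.
It has also been shown that one classical trajectory of a field requires a number of oscillators that grows only as an area \cite{fgk}.

How far can the modes be thinned out before an observer notices?
In this letter, we answer this question for a free scalar field, with the sharp constant.
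We construct an optimal system, derive Eq.~(\ref{seesaw0}) and the value of $\delta\mu$ for it, and prove that its vacuum polarization is unsuppressed.
To our knowledge, none of the approaches above gives such a lower bound, or a field operator with all of these properties.
Our results concern the zero-point sum, and we do not derive its coupling to gravity.

Set $\hbar=c=1$, and take a ball of radius $L$ and volume $V$, observed for the time $T=2L$.
A massless scalar with cut-off $\mu$ has the vacuum correlation function
\begin{equation}
W_0(t,\mathbf{x})\;=\;\frac{1}{4\pi^2}\int_0^\mu d\omega\;\omega\,e^{-i\omega t}\,\frac{\sin\omega r}{\omega r}\;,
\label{W0}
\end{equation}
with $r=|\mathbf{x}|$, and the zero-point energy density $\mu^4/16\pi^2$.
We compare it with an arbitrary finite set of independent oscillators of frequencies $0<\omega_j\le\mu$,
\begin{align}
H&\;=\;\sum_j\omega_j\Bigl(b_j^\dagger b_j+\frac12\Bigr)\;,\nonumber\\
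\phi(t,\mathbf{x})&\;=\;\sum_j u_j(\mathbf{x})\,e^{-i\omega_jt}\,b_j+\mathrm{h.c.}
\label{system}
\end{align}
The smooth functions $u_j$ need be neither normalized nor orthogonal.
Up to the restriction on frequencies, this is the normal-mode form of any linear field with a positive definite quadratic Hamiltonian.
Its vacuum energy is $E=\frac12\sum_j\omega_j\equiv\epsilon^4V$, and all its vacuum correlators follow by Wick's theorem from
\begin{equation}
W(t,\mathbf{x};t',\mathbf{x}')\;=\;\sum_j u_j(\mathbf{x})\,u_j^*(\mathbf{x}')\,e^{-i\omega_j(t-t')}\;.
\end{equation}
We write $\omega_0=2\pi/T$ and $\mu=n\omega_0$ with $n$ an integer, and let $n\to\infty$.
The symbol $\simeq$ means that a ratio tends to one, and $C$ denotes absolute constants that may change from line to line.

A point detector at rest is sensitive only to $W$ at $\mathbf{x}=\mathbf{x}'$.
By Plancherel's theorem, the mean square of $W_0(t-t',\mathbf{0})$ over $t,t'\in[0,T]$ is asymptotic to
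\begin{equation}
\Delta_*^2\;\equiv\;\frac{\mu^3}{24\pi^3T}\;.
\end{equation}
We call a sequence of systems \textit{faithful} if the mean square of $W-W_0$ along such a worldline is $o(\Delta_*^2)$, uniformly in the position of the detector in the ball.
To measure the fluctuations away from a single worldline, we define
\begin{equation}
\Delta^2\;=\;\bigl\langle\,|W-W_0|^2\,\bigr\rangle\;,\qquad \delta\mu^2\;=\;8\pi^2\Delta\;,
\end{equation}
where the average runs over $t,t'\in[0,T]$ and all $\mathbf{x},\mathbf{x}'$ in the ball.
Thus $\delta\mu^2/\mu^2$ is the rms error in units of $W_0(0)=\mu^2/8\pi^2$.
This definition takes the place of the momentum uncertainty used in \cite{cmt}, and no deformed commutator will be needed.

Our main result is the following.
\textit{Every faithful system satisfies}
\begin{equation}
E\;\ge\;\bigl(1-o(1)\bigr)E_*\;,\qquad E_*\;\equiv\;\frac{\mu^2T}{8\pi}\;=\;\frac{n\mu}{4}\;,
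\label{Ebound}
\end{equation}
\textit{and, as long as $E/E_*$ remains bounded,}
\begin{equation}
\Delta^2\;\ge\;\bigl(1-o(1)\bigr)\,\frac{E_*}{3E-2E_*}\,\Delta_*^2\;.
\label{Dbound}
\end{equation}
\textit{There is a faithful system with $E=E_*$ and $\Delta\simeq\Delta_*$.}

For this optimal system,
\begin{equation}
\epsilon^4\;=\;\frac{3\mu^2}{16\pi^2L^2}\;,\qquad
\delta\mu^4\;\simeq\;\frac{4\pi\mu^3}{3L}\;.
\label{scales}
\end{equation}
Eliminating $L$ gives the seesaw formula together with its coefficient,
\begin{equation}
\epsilon\;\simeq\;\frac{3^{3/4}}{4\pi}\,\frac{\delta\mu^2}{\mu}\;.
\label{seesaw}
\end{equation}
By Eq.~(\ref{Dbound}), no faithful system of least vacuum energy has an asymptotically smaller $\delta\mu$.
For $\mu=1.22\times10^{19}~\mathrm{GeV}$ and $L=1.4\times10^{26}~\mathrm{m}$, one finds $\delta\mu\approx10~\mathrm{TeV}$ and $\epsilon\approx1.6~\mathrm{meV}$, to be compared with the observed $2.2~\mathrm{meV}$.
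The vacuum diagram is reduced by the factor $3/(\mu L)^2\approx4\times10^{-122}$.

We begin with the construction.
Let $\nu_k=(k-\frac12)\omega_0$.
On each of the spheres $|\mathbf{p}|=\nu_j$, $j=1,\dots,n$, choose a single point $\mathbf{p}_j$, uniformly and independently, and set
\begin{equation}
\omega_j=\nu_j\;,\quad u_j=\sqrt{w_j}\;e^{i\mathbf{p}_j\cdot\mathbf{x}}\;,\quad w_j=\frac{\omega_0\nu_j}{4\pi^2}\;.
\label{foam}
\end{equation}
We call this system the foam.
Its frequency count is that of the $s$-waves of \cite{gx}, but it has no center.
Sampling a field by random plane waves is a familiar device in turbulence and in machine learning \cite{random}.
The field solves the wave equation exactly, the momentum $\sum_j\mathbf{p}_jb_j^\dagger b_j$ is conserved and generates translations, and plane waves are stable.
The roughly $n^3$ wave packets that fit into the ball are all built from the same $n$ oscillators, which gives a precise meaning to jamming.
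Direct summation yields
\begin{equation}
E\;=\;E_*\;,\qquad \sum_jw_j^2\;=\;\Bigl(1-\frac{1}{4n^2}\Bigr)\Delta_*^2\;.
\label{sums}
\end{equation}

Let $\mathbb{E}$ denote the average over directions.
Then $\overline W=\mathbb{E}\,W$, a function of the separation $(t,\mathbf{x})$, is the midpoint sum for Eq.~(\ref{W0}).
Summing the geometric series, we get
\begin{equation}
\overline W-W_0\;=\;\frac{\Phi(it-ir)-\Phi(it+ir)}{8\pi^2\,i\,r}\;,
\label{Phi}
\end{equation}
where $\Phi(z)=(1-e^{-\mu z})\,g(z)$ and
\begin{equation}
g(z)\;=\;\frac{\omega_0}{2\sinh(\omega_0z/2)}-\frac1z\;.
\end{equation}
The singularities of $g$ nearest to the origin are simple poles at $\pm iT$.
For real $|s|\le T-d$ we therefore have $|g(is)|\le C/d$ and $|g'(is)|\le C/d^2$.
Since also $|\overline W|,|W_0|\le\mu^2/8\pi^2$, it follows that
\begin{equation}
|\overline W-W_0|\;\le\;C\min\Bigl(\mu^2,\frac{\mu}{d}\Bigr)\;,\quad d=T-|t|-r>0\;.
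\label{mean}
\end{equation}
At $r=0$ we have $W=\overline W$ for every choice of directions.
The mean square error along any worldline is then
\begin{equation}
\frac{2}{T^2}\int_0^T\!dt\,(T-t)\,|\overline W-W_0|^2\;\le\;C\,\frac{\ln n}{n}\,\Delta_*^2\;,
\label{line}
\end{equation}
so the foam is faithful.

The functions $e^{-i\nu_jt}$ are orthogonal on $[0,T]$, so $\langle|W|^2\rangle=\sum_jw_j^2$.
On the other hand,
\begin{equation}
\langle|W_0|^2\rangle\;\le\;\frac1V\int^\mu\!\frac{d^3\mathbf{p}}{(2\pi)^3\,4p^2}\;=\;\frac{\mu}{8\pi^2V}\;\le\;\frac{C\Delta_*^2}{n^2}\;.
\label{W0small}
\end{equation}
The triangle inequality gives $\Delta\simeq\Delta_*$, as claimed.
Equivalently, $\delta\mu^2/\mu^2\simeq2/\sqrt{3n}$.
The Brownian law assumed in \cite{cmt} appears here as the $1/\sqrt n$ noise of $n$ points in momentum space.

Randomness of the directions ensures that the error is small everywhere, and not just on average.
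\textit{With probability $1-O(1/n)$,}
\begin{equation}
|W-W_0|\;\le\;6\,\Delta_*\sqrt{\ln n}
\label{uniform}
\end{equation}
\textit{for all separations with $|t|+r\le T-\sqrt{T/\mu}$.}
To see this, recall Hoeffding's inequality \cite{hoeffding}: a sum of independent real variables bounded in modulus by $w_j$ deviates from its mean by more than $s$ with probability at most $2\exp(-s^2/2\sum_jw_j^2)$.
Apply it to the real and imaginary parts of $W$ with $s^2=14\Delta_*^2\ln n$, on a grid of spacing $\Delta_*/\mu^3$.
The grid has $O(n^6)$ points, and each fails with probability at most $4n^{-7}$.
The gradient of $W-\overline W$ is at most $C\mu^3$, so moving off the grid adds $O(\Delta_*)$.
So does Eq.~(\ref{mean}), and $\sqrt{28}<6$ completes the proof.

For the numbers above, the error in Eq.~(\ref{uniform}) is below $10^{-28}\,W_0(0)$.
It holds throughout the causal diamond of the ball, apart from a skin about $0.1~\mathrm{mm}$ thick.
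Note that the modes below any multiple $\mu'$ of $\omega_0$ form the foam with cut-off $\mu'$.
A measurement insensitive to higher frequencies therefore sees only the much smaller noise belonging to $\mu'$.

We turn to the lower bounds, using a dimension count of the kind introduced by Landau in sampling theory \cite{landau}.
Fix $\mathbf{x}$ and regard $W$ on its worldline as the kernel of an operator on $L^2[0,T]$,
\begin{equation}
A\;=\;\sum_ja_j\,|e_{\omega_j}\rangle\langle e_{\omega_j}|\;,\qquad a_j=T|u_j(\mathbf{x})|^2\;,
\end{equation}
with $e_\omega=e^{-i\omega t}/\sqrt T$.
The vectors $f_k=e_{\nu_k}$, $k\in\mathbb{Z}$, form an orthonormal basis, and the operator belonging to the foam is
\begin{equation}
D\;=\;\sum_{k=1}^n\frac{\nu_k}{2\pi}\,|f_k\rangle\langle f_k|\;,\quad
\|D\|^2\simeq\frac{n\mu^2}{12\pi^2}=T^2\Delta_*^2\;.
\end{equation}
Here $\|\cdot\|$ is the Hilbert-Schmidt norm.
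In view of Eq.~(\ref{line}), faithfulness means that $\|A-D\|=o(\|D\|)$.
The overlaps
\begin{equation}
c_k(\omega)\;=\;|\langle f_k|e_\omega\rangle|^2\;=\;\frac{\sin^2\pi y}{\pi^2y^2}\;,\quad y=\frac{\omega-\nu_k}{\omega_0}\;,
\label{overlaps}
\end{equation}
sum to one over $k$.
For $0<\omega\le\mu$, one of $c_1,\dots,c_n$ is at least $4/\pi^2$.
Hence
\begin{equation}
\sum_ja_j\;\le\;\frac{\pi^2}{4}\sum_{k=1}^n\langle f_k|A|f_k\rangle\;\le\;\frac{\pi^2}{4}\sqrt n\,\|A\|\;\le\;Cn\mu\;.
\label{trace}
\end{equation}

Let $N(\omega)$ be the number of oscillators with frequency above $\omega$.
Fix $0<\alpha<\beta<1$, and let $Q$ project onto the $f_k$ with $\beta\mu<\nu_k<\mu$.
Split $A=A_>+A_<$ according to whether or not $\omega_j>\alpha\mu$.
For $\omega\le\alpha\mu$, Eq.~(\ref{overlaps}) gives $\langle e_\omega|Q|e_\omega\rangle=O(1/n)$.
Together with Eq.~(\ref{trace}), this implies
\begin{equation}
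\|QA_<Q\|\;\le\;\mathrm{Tr}\,QA_<\;=\;O(\mu)\;=\;o(\|D\|)\;.
\end{equation}
Consequently $\|QA_>Q-QDQ\|^2=o(n\mu^2)$.
Now $QA_>Q$ has rank at most $N(\alpha\mu)$.
It therefore annihilates at least $\mathrm{Tr}\,Q-N(\alpha\mu)$ orthonormal vectors in the range of $Q$, where $D\ge\beta\mu/2\pi$.
Thus
\begin{equation}
\bigl[\,\mathrm{Tr}\,Q-N(\alpha\mu)\,\bigr]\Bigl(\frac{\beta\mu}{2\pi}\Bigr)^2\;\le\;o(n\mu^2)\;.
\label{rank}
\end{equation}
Since $\mathrm{Tr}\,Q\simeq(1-\beta)n$ and $\beta$ may be taken arbitrarily close to $\alpha$,
\begin{equation}
\liminf_{n\to\infty}\;\frac{N(\alpha\mu)}{n}\;\ge\;1-\alpha\;.
\label{count}
\end{equation}
Fatou's lemma applied to $2E=\int_0^\mu N\,d\omega$ now gives Eq.~(\ref{Ebound}).

The same count limits the second moment of the frequencies:
\begin{align}
\sum_j\omega_j^2&\;=\;4\mu E-2\int_0^\mu(\mu-\omega)N(\omega)\,d\omega\nonumber\\
&\;\le\;\bigl(1+o(1)\bigr)\,\frac{4\mu}{3}\,(3E-2E_*)\;.
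\label{second}
\end{align}
Let $\bar A$ and $\bar a_j$ be the averages of $A$ and $a_j$ over the ball.
By the triangle inequality $\|\bar A-D\|=o(\|D\|)$, so Eq.~(\ref{trace}) holds for the $\bar a_j$, and $\mathrm{Tr}\,\bar AD\simeq\|D\|^2$.
From Eq.~(\ref{overlaps}) we also have $\langle e_\omega|D|e_\omega\rangle\le\omega/2\pi+C\omega_0\ln n$.
The last term contributes only $O(\mu^2\ln n)$ to $\mathrm{Tr}\,\bar AD$, and so
\begin{equation}
\sum_j\bar a_j\,\omega_j\;\ge\;\bigl(1-o(1)\bigr)\,2\pi\|D\|^2\;.
\end{equation}
Using the Schwarz inequality, Eq.~(\ref{second}), and $4\pi^2\|D\|^2\simeq4\mu E_*/3$, we obtain
\begin{equation}
\frac{1}{T^2}\sum_j\bar a_j^2\;\ge\;\bigl(1-o(1)\bigr)\,\frac{E_*}{3E-2E_*}\,\Delta_*^2\;.
\end{equation}
Finally, put $\psi_j=u_je^{-i\omega_jt}$.
As in the Welch bound on correlations of signals \cite{welch},
\begin{equation}
\langle|W|^2\rangle\;=\;\sum_{j,k}|\langle\psi_j^*\psi_k\rangle|^2\;\ge\;\frac{1}{T^2}\sum_j\bar a_j^2\;.
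\label{welch}
\end{equation}
By Eq.~(\ref{W0small}), subtracting $W_0$ makes no difference at this order.
This proves Eq.~(\ref{Dbound}), and with it the main result.

What happens to a loop with external legs?
Add to the Hamiltonian of the foam the term $\frac12\int d^3\mathbf{x}\,U\phi^2$, where $U$ is a static real potential supported in a ball of radius $R$, with $2/\mu\le R\le T/8$.
The second-order shift of the ground state energy is $-\Pi/2$, where
\begin{equation}
\Pi=\sum_{j,k}X_{jk}\;,\qquad X_{jk}=\frac{w_jw_k}{\nu_j+\nu_k}\,|\hat U(\mathbf{p}_j+\mathbf{p}_k)|^2\;,
\end{equation}
and $\hat U$ is the Fourier transform of $U$.
The standard vacuum polarization $\Pi_0$ results from replacing each weighted sum by $\int^\mu d^3\mathbf{p}/(2\pi)^32p$.
It is $\int d^3\mathbf{q}\,|\hat U|^2/(2\pi)^3$ weighted with a kernel whose leading term for $q\ll\mu$ is the running logarithm $\ln(\mu/q)/16\pi^2$.
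Both quantities are quadratic in $U$, so we normalize $\int U^2=1$.
\textit{For every such potential, chosen independently of the foam,}
\begin{equation}
\mathbb{E}\,|\Pi-\Pi_0|\;\le\;C\left(\sqrt{\frac{R\ln\mu R}{T}}+\frac{\sqrt{\mu R^3}}{T}\right)\;.
\label{pol}
\end{equation}

The proof rests on a sum rule.
The autocorrelation $F(\mathbf{x})=\int d^3\mathbf{y}\,U(\mathbf{x}+\mathbf{y})U(\mathbf{y})$ has Fourier transform $|\hat U|^2$, obeys $|F|\le1$, and vanishes for $r>2R$.
In particular $|\hat U|^2\le CR^3$.
For fixed $\mathbf{p}$, let $h(\omega)$ be $\omega^2$ times the average of $|\hat U(\mathbf{p}+\omega\mathbf{n})|^2$ over unit vectors $\mathbf{n}$, that is,
\begin{equation}
h(\omega)\;=\;\omega\int d^3\mathbf{x}\;F\,e^{i\mathbf{p}\cdot\mathbf{x}}\,\frac{\sin\omega r}{r}\;.
\end{equation}
This function is even and non-negative, $\int_0^\infty h\,d\omega=2\pi^2$ by Plancherel's theorem, and its Fourier transform is supported in $[-2R,2R]$.
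Since $2R<T$, Poisson summation shows that the midpoint rule with step $\omega_0$ integrates $h$ exactly.
Dropping the terms with $k>n$, we find
\begin{align}
\sum_kw_k\nu_k\,\mathbb{E}\,|\hat U(\mathbf{p}+\mathbf{p}_k)|^2&\;\le\;\frac12\;,\label{rule1}\\
\sum_kw_k\,\mathbb{E}\,|\hat U(\mathbf{p}+\mathbf{p}_k)|^2&\;\le\;CR\;.\label{rule2}
\end{align}
The second line follows from the first for $\nu_k>1/R$, and from $|\hat U|^2\le CR^3$ for the remaining terms.

Let $\overline X_{jk}$ be the mean of $X_{jk}$ with the two directions drawn independently, even when $j=k$, and let $\overline\Pi=\sum_{j,k}\overline X_{jk}$.
Then
\begin{equation}
\overline\Pi\;=\;\int d^3\mathbf{x}\,F\int_0^\infty d\tau\;\overline G^{\,2}\;,
\end{equation}
where $\overline G$ is $\overline W$ at $t=-i\tau$.
The same formula gives $\Pi_0$ in terms of the continuation $G_0$ of $W_0$.
For $r\le T/4$, both $|\overline G|$ and $|G_0|$ are at most $C\min(\mu^2,\tau^{-2},r^{-2})$.
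The first two bounds use $|\sin x|\le|x|$, and the third follows by carrying out the sum or the integral.
Hence $\overline\Pi\le C\ln\mu R$.
In the strip $|\mathrm{Im}\,z|\le T/4$ we have $|g'|\le C\omega_0^2$ and $|g|\le C\omega_0^2|z|$, so Eq.~(\ref{Phi}) gives
\begin{equation}
|\overline G-G_0|\;\le\;C\omega_0^2\,\bigl(1+\mu r\,e^{-\mu\tau}\bigr)\;.
\end{equation}
Therefore $\int d\tau\,|\overline G^{\,2}-G_0^2|\le C\omega_0^2/r$, and $|\overline\Pi-\Pi_0|\le CR^2/T^2$.

The diagonal terms are small because $w_j/\nu_j=\omega_0/4\pi^2$.
Applying Eq.~(\ref{rule2}) at $\mathbf{p}=0$ to $U(\mathbf{x}/2)$, which is allowed since $4R<T$, gives $\sum_j\mathbb{E}X_{jj}\le CR/T$.
Similarly,
\begin{equation}
\sum_j\overline X_{jj}\;\le\;C\omega_0\sum_jw_j\min\Bigl(R^3,\frac{R}{\nu_j^2}\Bigr)\;\le\;\frac{CR\ln\mu R}{T}\;.
\end{equation}

The off-diagonal terms have the means $\overline X_{jk}$.
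They are non-negative, and two of them are independent unless they share an index.
The variance of their sum is therefore at most
\begin{equation}
4\sum_j\mathbb{E}Z_j^2\;+\;2\sum_{j\ne k}\mathbb{E}X_{jk}^2\;,
\end{equation}
where $Z_j$ is the mean of $\sum_{k\ne j}X_{jk}$ at fixed $\mathbf{p}_j$.
Equation~(\ref{rule2}) gives $Z_j\le CR/T$, while $\sum_j\mathbb{E}Z_j\le\overline\Pi$.
The first term is thus at most $C(R/T)\ln\mu R$.
In the second we use
\begin{equation}
X_{jk}^2\;\le\;C\omega_0^3R^3\,w_k\nu_k\,|\hat U(\mathbf{p}_j+\mathbf{p}_k)|^2
\end{equation}
and Eq.~(\ref{rule1}), which bound it by $Cn\omega_0^3R^3\le C\mu R^3/T^2$.
Collecting the errors, and noting that $\ln\mu R\le\sqrt{\mu R}$, we arrive at Eq.~(\ref{pol}).

For a source one meter across, the bracket in Eq.~(\ref{pol}) is of order $10^{-9}$, and it remains small up to $R\sim10^6~\mathrm{m}$.
The logarithm is thus reproduced all the way to the Planck scale, in the same system whose vacuum diagram is of meV size.
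This is the behavior conjectured in \cite{cmt}, and its origin is simple.
A loop with external legs contains the weights $w_j$, which compensate for the missing modes.
The vacuum diagram counts each oscillator once, whatever its weight.

One point per shell is enough for a point detector, but not for an extended one.
A detector of radius $R$ at frequency $\omega$ resolves multipoles up to $\ell\approx\omega R$.
The CKN bound allows $R$ to be as large as $\mu/\omega^2$, which corresponds to $\ell=\mu/\omega$.
What does it cost to serve all such detectors for the whole time $T$?

To make this precise, take $n$ to be a power of two.
Consider the octaves $2^{-s}\mu<\omega\le2^{1-s}\mu$ for $s=1,\dots,S$, where $S=\lceil\frac12\log_2\mu L\rceil$.
In octave $s$, the detector at $\mathbf{x}$ couples to the $K=(\ell+1)^2$ channels with $l\le\ell=2^s$, whose amplitudes are
\begin{equation}
u_{j,lm}\;=\;\sqrt{4\pi}\;\mathcal{Y}_{lm}(-i\nabla/\omega_j)\,u_j(\mathbf{x})\;,
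\end{equation}
with $\mathcal{Y}_{lm}$ the solid harmonics.
In the standard theory, the correlation matrix of these channels is the unit matrix times the part of $W_0(t-t',\mathbf{0})$ in the octave.
We require the oscillators in each octave to reproduce this matrix with vanishing relative mean square error, uniformly in $s$ and $\mathbf{x}$.
\textit{The least vacuum energy compatible with this requirement obeys}
\begin{equation}
1-o(1)\;\le\;\frac{E_\mathrm{min}}{E_*\log_2\mu L}\;\le\;3+o(1)\;.
\label{log}
\end{equation}

Indeed, apply Eq.~(\ref{line}) with the cut-off at either edge of the octave.
Since $2^{-S}n\to\infty$, the target matrix is asymptotically $\openone_K\otimes D_s$, where $D_s$ is the part of $D$ in the octave.
This operator has $2^{-s}nK$ non-zero eigenvalues, all within a factor of two of one another, while each oscillator contributes an operator of rank one.
The argument leading to Eq.~(\ref{rank}) then requires at least $(1-o(1))\,2^sn$ oscillators.
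Each has zero-point energy above $2^{-s}\mu/2$, so the octave costs at least $(2-o(1))E_*$.
Summing over octaves gives the lower bound.

For the upper bound, replace each point of the foam by a grid on its sphere, with $\ell+1$ Gauss-Legendre latitudes and $2\ell+1$ equally spaced longitudes.
Share $w_j$ among the grid points according to their positive quadrature weights.
The grid integrates polynomials of degree $2\ell$ exactly, so the correlation matrix equals $\openone_K\otimes D_s$ at every $\mathbf{x}$.
The energy in the octave is
\begin{equation}
3\cdot4^{-s}(\ell+1)(2\ell+1)\,E_*\;=\;\bigl(6+O(2^{-s})\bigr)E_*\;,
\end{equation}
which proves Eq.~(\ref{log}).
Below the last octave we may keep $\ell=2^S\ge\omega L$, resolving the entire ball at an extra cost of only $O(E_*)$.
The foam therefore begins to thin out at $\sqrt{\mu/L}$, the meV scale that acts as the low cut-off in \cite{cmt}.
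For the numbers above, this enlarged foam raises $\epsilon$ by a factor of about five.

If each grid is rotated independently at random, Eq.~(\ref{uniform}) survives, since its proof used only the independence, the means and the total weights of the shells.
One may instead share $w_j$ equally among $J$ independent random directions.
Then Eq.~(\ref{pol}) survives as well, because the means are unchanged and every sum of squared weights decreases.
By the addition theorem, the multipole matrix of a shell has expected relative mean square error $(K-1)/J$, so any fixed tolerance again costs $O(E_*\ln\mu L)$.

These bounds also show what is missing from the depletion of \cite{bd,blinov}.
Read as a count of oscillators in the ball, it leaves about $(\mu/\omega)^3$ of them in an octave around $\omega\gg\sqrt{\mu/L}$.
The rank argument shows that even a point detector needs about $\omega T$.
The count is therefore too small for faithfulness once $\omega$ exceeds $(\mu^3/T)^{1/4}\sim\delta\mu$.
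The foam has the same vacuum energy scale and remains faithful up to $\mu$.

We close with what has not been shown.
As in the depletion proposals, we have identified the vacuum energy with the zero-point value of the generator of time translations.
That gravity couples to this quantity is an assumption.
In the foam, $H$ is not the integral of the usual local energy density, and $\langle\dot\phi^2\rangle$ remains of order $\mu^4$.
The radius $L$ is an input, and we obtain no equation of state, a known difficulty for formulas of this type \cite{hsu}.
The foam selects a rest frame, and its commutator at spacelike separation differs from the standard one by as much as twice the bound in Eq.~(\ref{uniform}).
We have treated a localized external source at second order, but not self-interactions acting throughout the ball.
The closeness of $\delta\mu$ to the electroweak scale is also not a calculation of the Higgs mass.
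Whether a gravitational dynamics selects the optimal foam remains open.

\end{document}
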